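\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\diverg}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\Dis}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{\bf Quantum dynamical semigroups on the full trace class\\ for diffusion models with critical Hartree interaction}
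\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\emph{We study Lindblad equations with a Hartree term in dimension $d\ge3$, for Lindblad operators that are linear in position and momentum. For interactions in $L^{d/2}+L^\infty$, such as the three-dimensional Coulomb potential of either sign, global well-posedness is proved for all self-adjoint trace class data, with no energy condition. If at least one Lindblad operator involves the momentum, the same holds in the scaling-critical class $L^{d/2}_w+L^\infty$. Thus position diffusion, however weak and even if it acts in one direction only, prevents collapse under the attraction $-|x|^{-2}$ at every mass. Without position diffusion collapse does occur, and for more singular radial interactions mild solutions need not exist.}
\end{abstract}

\noindent\textbf{Key words:} open quantum system, quantum Fokker-Planck equation, mass-critical Hartree equation, Strichartz estimate, purity, blow-up

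\section{Introduction}

A gas of quantum particles in contact with a reservoir is described, in mean-field approximation, by a nonlinear master equation for its density matrix $\rho$. The standard example is the \emph{quantum Fokker-Planck equation} (QFP). For the Wigner function $w(t,x,\xi)$ of $\rho$ it reads
\begin{equation}\label{wfp}
\partial_tw+\xi\cdot\nabla_xw+\Theta[V]w=D_{pp}\Delta_\xi w+2\eta\diverg_\xi(\xi w)+2D_{pq}\diverg_x\nabla_\xi w+D_{qq}\Delta_xw .
\end{equation}
Here $\Theta[V]$ is the Wigner transform of the commutator with the potential $V$. This potential contains the \emph{Hartree term} $U*n$, where $n$ is the particle density and $U$ the pair interaction. The \emph{position diffusion} $D_{qq}\Delta_xw$ is absent from the classical Kramers equation. It will be central in this paper.

Arnold and Sparber \cite{AS} treated \eqref{wfp} as one member of a family of Lindblad equations. Their main theorem gives a global conservative \emph{quantum dynamical semigroup} (QDS) for $d=3$ and the repulsive Coulomb interaction. It is defined on states of finite kinetic energy and finite variance, and the bounded part $V_1$ of the external potential has to satisfy $\nabla V_1\in L^q$ for some $q\ge3$. For the Wigner function in three dimensions, local solutions were obtained in \cite{ALMS} and global ones in an $L^1$ setting in \cite{CLN}. Arnold, Dhamo and Manzini \cite{ADM,ADM2} constructed global solutions in velocity-weighted $L^2$ spaces. Their method needs neither finite energy nor a sign of the interaction, but their spaces do not contain all quantum states. All of these results concern the Coulomb potential in $d=3$, which is subcritical with respect to the mass $\Tr\rho$.

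More is known for closed systems. Castella \cite{Ca} solved the Schr\"odinger-Poisson system for mixed states of infinite energy by means of Strichartz estimates. The \emph{mass-critical} interaction is $U=\pm|x|^{-2}$. For pure states, Ma, Miao, Rosenzweig and Zheng \cite{MMRZ}, extending the radial result \cite{MXZ}, recently proved global existence in $L^2$ in the repulsive case, and below the ground state mass in the attractive case. The latter restriction is necessary, since solutions of larger mass can collapse.

We show that the reservoir removes this restriction. For the equations of \cite{AS}, in any dimension $d\ge3$ and with arbitrary real $V_1\in L^\infty$, we obtain the following.
\begin{itemize}
\item For $U\in L^{d/2}+L^\infty$ the nonlinear QDS exists globally on \emph{all} self-adjoint trace class operators, and it is Lipschitz continuous on bounded sets (Theorem \ref{main}). This removes the energy, sign and regularity assumptions of \cite{AS}.
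\item If there is any position diffusion, the same is true for all $U\in L^{d/2}_w+L^\infty$, for either sign and every mass (Theorem \ref{main}). This includes $U=-|x|^{-2}$ and the gravitational Poisson coupling in $d=4$.
\item Both hypotheses in the last statement are sharp. Without position diffusion, and for $V_1=0$, the attraction $-|x|^{-2}$ produces blow-up at every mass above that of the ground state (Theorem \ref{blow}). If a radially monotone $U$ is not $O(|x|^{-2})$ at the origin, then a dense set of states admits no mild solution (Theorem \ref{nonex}).
\end{itemize}

The critical case is not perturbative. Position diffusion has the same scaling as the kinetic and interaction terms, and it feeds energy into an attracting system. We therefore use the \emph{purity} $\Tr\rho^2$ in place of the energy. The purity is scale invariant and is not changed by any real potential. We prove that every concentration of the density uses up a fixed amount of it, whatever the scale of the concentration. This differs from the known regularization by noise for Schr\"odinger equations, see e.g.\ \cite{DT,SZZ}, where the nonlinearity acts on each realization of a random wave function.

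Several tools are borrowed. The dyadic $TT^*$ argument for the endpoint Strichartz estimate follows Keel and Tao \cite{KT}. Schatten norm bounds for such operators come from \cite{FLLS,FS}. Locating a concentration in each time interval of fixed space-time norm is Bourgain's strategy \cite{Bo}, and the blow-up proof is a virial argument in the manner of Glassey \cite{Gl}.

Section \ref{model} introduces the model. Section \ref{linear} contains the Strichartz estimate and the purity balance for the linear problem. Local solutions are constructed in Section \ref{local} and shown to be global in Section \ref{global}. Section \ref{sharp} deals with optimality, and the dispersive estimate used throughout is proved in the appendix.

\section{The model equation}\label{model}

Let $d\ge3$. We write $\J_1$, $\J_2$ for the trace class and Hilbert-Schmidt operators on $L^2(\R^d)$, with norms $\tn{\cdot}_1$, $\tn{\cdot}_2$, and $\J_1^s$ for the self-adjoint part of $\J_1$. The operator norm is $\|\cdot\|$. The \emph{particle density} $n[\sigma]\in L^1(\R^d)$ of $\sigma\in\J_1$ is defined by $\int f\,n[\sigma]=\Tr(f\sigma)$ for $f\in L^\infty$. We consider
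\begin{equation}\label{eq}
\frac{d}{dt}\rho=-i\big[H_0+V_1+\phi[\rho],\rho\big]+\sum_{j=1}^m\Big(L_j\rho L_j^*-\frac12[L_j^*L_j,\rho]_+\Big),\qquad\rho(0)=\rho_0\in\J_1^s,
\end{equation}
where $[\cdot,\cdot]_+$ is the anticommutator and
\[
H_0=-\frac\Delta2+\frac\nu2|x|^2-i\mu[x,\nabla]_+,\qquad L_j=\alpha_j\cdot x+\beta_j\cdot\nabla+\gamma_j,\qquad\phi[\rho]=U*n[\rho].
\]
The coefficients $\nu,\mu\in\R$, $\alpha_j,\beta_j\in\mathbb C^d$ and $\gamma_j\in\mathbb C$ are arbitrary. The potential $V_1\in L^\infty$ is real. Except in Theorem \ref{nonex}, $U$ is a real function in $L^{d/2}_w+L^\infty$, that is,
\begin{equation}\label{U}
U=U_1+U_2,\qquad U_2\in L^\infty,\qquad[U_1]:=\sup_{s>0}s\,\big|\{|U_1|>s\}\big|^{2/d}<\infty .
\end{equation}
The model of \cite{AS} has $d=3$ and $U=(4\pi|x|)^{-1}$.

\begin{definition}
Let $\mathbb D=\{2^k:k\in\mathbb Z\}$. For $\sigma\in\J_1$ and $r>0$ put
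\[
q_r(\sigma):=\sup_{|E|\le r^d}\int_E|n[\sigma]|\,dx,\qquad N(\sigma):=\|n[\sigma]\|_1+\sum_{r\in\mathbb D}r^{-2}q_r(\sigma)\in[0,\infty].
\]
\end{definition}
Both are seminorms that are monotone in $|n[\sigma]|$, and $q_r(\sigma)\le\tn\sigma_1$. The sets $E_r=\{|U_1|>[U_1]r^{-2}\}$ satisfy
\begin{equation}\label{layers}
|E_r|\le r^d,\qquad|U_1|\le4[U_1]\sum_{r\in\mathbb D}r^{-2}\one_{E_r}.
\end{equation}
Hence, with $K:=1+4[U_1]+\|U_2\|_\infty$,
\begin{equation}\label{phiN}
\|\phi[\sigma]\|_\infty\le4[U_1]N(\sigma)+\|U_2\|_\infty\tn\sigma_1,\qquad\|\phi[\sigma]\|_\infty\le KN(\sigma).
\end{equation}

We next describe the linear flow. Let $p=-i\nabla$, $R=(x,p)$ and $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The \emph{Weyl operators} $W(\zeta)=e^{i\zeta\cdot R}$, $\zeta\in\R^{2d}$, satisfy
\begin{equation}\label{ccr}
W(\zeta)W(\zeta')=e^{-\frac i2\zeta\cdot\Omega\zeta'}W(\zeta+\zeta').
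\end{equation}
For $\widehat\sigma(\zeta):=\Tr(\sigma W(\zeta))$ one has $\tn\sigma_2^2=(2\pi)^{-d}\|\widehat\sigma\|_2^2$. If $F$ is a Schwartz function, then $\int F(\zeta)W(\zeta)d\zeta$ is trace class, with trace $(2\pi)^dF(0)$. Write $L_j=\ell_j\cdot R+\gamma_j$ with $\ell_j=(\alpha_j,i\beta_j)$, and set
\[
\Gamma=\sum_j\bar\ell_j\ell_j^T,\quad B=\begin{pmatrix}2\mu&1\\-\nu&-2\mu\end{pmatrix}+\Omega\im\Gamma,\quad b=\Omega\sum_j\im(\gamma_j\bar\ell_j),\quad D=\Omega(\rea\Gamma)\Omega^T .
\]
We use the following known result, see \cite{AS}, \cite{Va} and \cite[Section 2]{AFP}. For $V_1=U=0$, equation \eqref{eq} generates a unique $C_0$-semigroup $\Phi_t$ of completely positive, trace preserving maps on $\J_1$. Its dual acts by
\begin{equation}\label{weyl}
\Phi_t^*(W(\zeta))=\exp\Big(\int_0^t\omega(e^{sB^T}\zeta)\,ds\Big)W(e^{tB^T}\zeta),\qquad\omega(\zeta):=ib\cdot\zeta-\tfrac12\zeta\cdot D\zeta .
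\end{equation}
Thus the Wigner function solves the Fokker-Planck equation with drift $Bz+b$ and diffusion matrix $D$. The upper right block of $B$ is $B_{12}=1+\im\sum_j\bar\beta_j\beta_j^T$, the identity plus a real antisymmetric matrix. Therefore
\begin{equation}\label{B12}
k\cdot B_{12}k=|k|^2\qquad\text{for all }k\in\R^d.
\end{equation}

\begin{definition}
The model has \emph{position diffusion} if $\beta_j\ne0$ for some $j$.
\end{definition}
Equivalently, the upper left block $D_{11}=\rea\sum_j\bar\beta_j\beta_j^T$ is not zero. In this case we fix $v=(v_1,v_2)\in\R^d\times\R^d$ with $v_2\ne0$ among the vectors $\rea\ell_j$, $\im\ell_j$. Then
\begin{equation}\label{v}
\zeta\cdot D\zeta=\sum_j|\ell_j\cdot\Omega\zeta|^2\ge(v\cdot\Omega\zeta)^2 .
\end{equation}

\begin{example}\label{qfp}
Equation \eqref{wfp} is of the form \eqref{eq} if and only if $D_{pp},D_{qq}\ge0$ and $D_{pp}D_{qq}-D_{pq}^2\ge\eta^2/4$, see \cite{AS}. Position diffusion then means $D_{qq}>0$. So it is present in every such model with friction $\eta>0$.
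\end{example}

For an interval $I$, let $X(I)$ be the Banach space of real measurable functions on $I\times\R^d$ for which $\|V\|_{X(I)}:=\int_I\|V(t)\|_\infty dt$ is finite.

\begin{definition}\label{mild}
A \emph{mild solution} of \eqref{eq} on $[0,T]$ is a function $\rho\in C([0,T];\J_1^s)$ such that $\phi[\rho]\in X([0,T])$ and
\[
\rho(t)=\Phi_t\rho_0-i\int_0^t\Phi_{t-s}\big[V_1+\phi[\rho(s)],\rho(s)\big]\,ds .
\]
\end{definition}
The condition on $\phi[\rho]$ makes the integral converge in $\J_1$. Below, $C$ and $C_0$ depend only on $d$, $H_0$ and the $L_j$. Constants $C_M$ may also depend on $K$, $\|V_1\|_\infty$ and a bound $M>0$ for the trace norm of the data.

\section{Estimates for the linear problem}\label{linear}

In general $\Phi_t$ is neither invertible nor given by a unitary group, so the usual dispersive estimate is not available. It is replaced by a bound for position measurements at two different times.

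\begin{lemma}\label{disp}
There is $t_0\in(0,1]$ with the following property. Let $0\le s<t\le t_0$, let $E,E'\subset\R^d$ have finite measure, and put $P=\Phi_t^*(\one_E)$, $Q=\Phi_s^*(\one_{E'})$. Then:

\emph{\textbf{(a)}} $\tn{P^{1/2}Q^{1/2}}_2^2\le C(t-s)^{-d}|E||E'|$.

\emph{\textbf{(b)}} If there is position diffusion and $\Pi_\xi:=\exp(-a^2(v\cdot R-\xi)^2)$ with $a>0$, $\xi\in\R$, then
\[
\tn{P^{1/2}\Pi_\xi Q^{1/2}}_2^2\le Ca^{-2}(t-s)^{1-d}|E||E'| .
\]
\end{lemma}
The proof is given in the appendix. Note that $0\le P,Q\le1$. Part (a) yields Strichartz estimates for the density, including the endpoint.

\begin{proposition}\label{str}
For $\theta\in\{1,2\}$ and $\sigma\in\J_1^s$,
\[
\sum_{r\in\mathbb D}r^{-2/\theta}\|q_r(\Phi_t\sigma)\|_{L^\theta(0,t_0)}\le C\tn\sigma_1.
\]
In particular, $\int_0^{t_0}N(\Phi_t\sigma)\,dt\le C_0\tn\sigma_1$.
\end{proposition}
\begin{proof}
We may assume that $\sigma\ge0$ and sum over finitely many $r$. Since $n[\Phi_t\sigma]$ is continuous in $L^1$, the supremum in $q_r$ is attained, up to an arbitrarily small uniform error, by sets $E_r(t)$ that are piecewise constant in $t$. Let $f_r\ge0$ be bounded with $\|f_r\|_{L^{\theta'}(0,t_0)}\le1$, and put
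\[
Q_r(t)=r^{-2/\theta}f_r(t)\Phi_t^*(\one_{E_r(t)}),\qquad(T_r\psi)(t)=Q_r(t)^{1/2}\psi .
\]
Then $T_r$ maps $L^2(\R^d)$ into $L^2(0,t_0;L^2(\R^d))$, and $T_r^*T_r=\int_0^{t_0}Q_r(t)dt$. By duality it suffices to bound $\|\sum_rT_r^*T_r\|$. This is the norm of the block matrix $(T_rT_{r'}^*)_{r,r'}$. By Schur's test it is enough to prove
\begin{equation}\label{ortho}
\|T_rT_{r'}^*\|\le C(r/r')^{1/8}\qquad\text{for }r\le r'.
\end{equation}
By Lemma \ref{disp}(a), the kernel of $T_rT_{r'}^*$ obeys
\[
\|Q_r(t)^{1/2}Q_{r'}(s)^{1/2}\|\le C(rr')^{-1/\theta}f_r(t)^{1/2}f_{r'}(s)^{1/2}\min\big\{1,(rr'/|t-s|)^{d/2}\big\}.
\]
By the inequalities of H\"older and Young, such a kernel gives an operator of norm at most $C(rr')^{-1/\theta}$ times the $L^\theta$ norm of the last factor. Since $d\theta>2$, we get $\|T_r\|\le C$. We also see that any part of the kernel supported in $|t-s|\ge h$ contributes at most $C(rr'/h)^{d/2-1/\theta}$.

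Split $[0,t_0]$ into consecutive intervals $I_i$ of length $h$, the last one possibly shorter. Then $\|\one_{I_i}T_{r'}\|^2\le(h/r'^2)^{1/\theta}$, and so
\[
\Big\|\sum_{|i-j|\le1}\one_{I_i}T_rT_{r'}^*\one_{I_j}\Big\|\le C(h/r'^2)^{1/(2\theta)} .
\]
The remaining kernel is supported in $|t-s|\ge h$. The choice $h=rr'(r'/r)^{1/2}$ gives \eqref{ortho}.
\end{proof}

We now add a given potential $V\in X(I)$. For $s\le t$ in $I$, let $\Phi^V_{t,s}\sigma$ be the unique continuous solution of the Volterra equation
\begin{equation}\label{volt}
\Phi^V_{t,s}\sigma=\Phi_{t-s}\sigma-i\int_s^t\Phi_{t-u}\big[V(u),\Phi^V_{u,s}\sigma\big]\,du ,
\end{equation}
obtained by iteration. By uniqueness, $\Phi^V_{t,u}\Phi^V_{u,s}=\Phi^V_{t,s}$ and
\begin{equation}\label{duh}
\Phi^V_{t,s}\sigma-\Phi^{\tilde V}_{t,s}\sigma=-i\int_s^t\Phi^V_{t,u}\big[V(u)-\tilde V(u),\Phi^{\tilde V}_{u,s}\sigma\big]\,du .
\end{equation}

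\begin{lemma}\label{prop}
The maps $\Phi^V_{t,s}$ are completely positive and trace preserving, hence contractions on $\J_1^s$. For $I=[s,s']$, $t\in I$ and $\sigma\in\J_1^s$,
\begin{equation}\label{p1}
\tn{\Phi^V_{t,s}\sigma-\Phi^{\tilde V}_{t,s}\sigma}_1\le2\|V-\tilde V\|_{X(I)}\tn\sigma_1 .
\end{equation}
If $|I|\le t_0$, then also
\begin{gather}
\int_IN(\Phi^V_{t,s}\sigma-\Phi_{t-s}\sigma)\,dt\le C_0\int_I\tn{[V(t),\Phi^V_{t,s}\sigma]}_1dt\le2C_0\|V\|_{X(I)}\tn\sigma_1,\label{p2}\\
\sum_{r\in\mathbb D}r^{-1}\|q_r(\Phi^V_{t,s}\sigma)\|_{L^2(I)}\le C(1+\|V\|_{X(I)})\tn\sigma_1 .\label{p3}
\end{gather}
\end{lemma}
\begin{proof}
If $V$ is piecewise constant in time, the first claim follows from Trotter's formula. In general let $V_h$ be the average of $V$ over a time grid of mesh $h$, so that $\|V_h\|_{X(I)}\le\|V\|_{X(I)}$. For fixed $\varsigma\in\J_1$, the function $[V_h,\varsigma]$ is the average of the Bochner integrable function $[V,\varsigma]$. It therefore converges to it in $L^1(I;\J_1)$. Approximating $u\mapsto\Phi^V_{u,s}\sigma$ uniformly by step functions, we conclude from \eqref{duh} that $\Phi^{V_h}_{t,s}\sigma\to\Phi^V_{t,s}\sigma$. This proves the first claim. Now \eqref{p1} follows from \eqref{duh}. The bounds \eqref{p2} and \eqref{p3} follow from \eqref{volt}, Minkowski's inequality and Proposition \ref{str}.
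\end{proof}

The next identity is the usual $L^2$ balance for the Wigner function, cf.\ \cite{ADM}. What matters is that it does not contain $V$. Put
\[
\Dis(\sigma):=(2\pi)^{-d}\int_{\R^{2d}}\zeta\cdot D\zeta\,|\widehat\sigma(\zeta)|^2d\zeta\in[0,\infty].
\]

\begin{lemma}\label{purity}
Let $V\in X([0,T])$, $\sigma\in\J_1^s$ and $\rho(t)=\Phi^V_{t,0}\sigma$. Then
\[
e^{T\tr B}\tn{\rho(T)}_2^2+\int_0^Te^{t\tr B}\Dis(\rho(t))\,dt=\tn\sigma_2^2 .
\]
\end{lemma}
\begin{proof}
Let $F=-i[V,\rho]$, $\zeta_t=e^{-tB^T}\zeta_0$ and $y(t)=\widehat\rho(t,\zeta_t)$. By \eqref{weyl} and \eqref{volt}, $y$ is absolutely continuous and $y'=\omega(\zeta_t)y+\widehat F(t,\zeta_t)$. Hence
\[
|y(T)|^2+\int_0^T\zeta_t\cdot D\zeta_t\,|y|^2dt=|y(0)|^2+2\rea\int_0^T\bar y\,\widehat F(t,\zeta_t)\,dt .
\]
Integrate over $\zeta_0$ and use $d\zeta_0=e^{t\tr B}d\zeta_t$. Fubini's theorem applies to the last term because $F\in L^1(0,T;\J_2)$. That term vanishes, since $\Tr(\rho[V,\rho])=0$.
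\end{proof}

\section{Local-in-time existence of the mean field QDS}\label{local}

We look for a fixed point for the potential. At large mass, the bound \eqref{p2} alone does not give a contraction. The missing small factor comes from positivity.

\begin{lemma}\label{contr}
Let $I=[s,s']$, $|I|\le t_0$, $0<\eps\le1$, $\sigma\ge0$ and $\Tr\sigma\le M$. Suppose that $\|V\|_{X(I)}$, $\|\tilde V\|_{X(I)}$ and $\int_IN(\Phi_{t-s}\sigma)dt$ are at most $\eps$. Then
\[
\int_IN(\Phi^V_{t,s}\sigma-\Phi^{\tilde V}_{t,s}\sigma)\,dt\le(1+7C_0M)\sqrt\eps\,\|V-\tilde V\|_{X(I)} .
\]
\end{lemma}
\begin{proof}
Fix $u\in I$, put $\sigma_u=\Phi^{\tilde V}_{u,s}\sigma$, and let $f$ be real with $\|f\|_\infty\le1$. Expanding $(1\mp i\sqrt\eps f)\sigma_u(1\pm i\sqrt\eps f)\ge0$ gives
\[
\pm i[f,\sigma_u]\le\eps^{-1/2}\sigma_u+\eps^{1/2}f\sigma_uf .
\]
Since $\Phi^V_{t,u}$ and $n[\cdot]$ preserve positivity,
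\[
\int_u^{s'}N(\Phi^V_{t,u}[f,\sigma_u])\,dt\le\eps^{-1/2}\int_u^{s'}N(\Phi^V_{t,u}\sigma_u)\,dt+\eps^{1/2}\int_u^{s'}N(\Phi^V_{t,u}(f\sigma_uf))\,dt .
\]
We have $\Phi^V_{t,u}\sigma_u=\Phi^{V'}_{t,s}\sigma$, where $V'$ equals $\tilde V$ before time $u$ and $V$ after it. By \eqref{p2} and Proposition \ref{str}, the two integrals on the right are at most $(1+4C_0M)\eps$ and $3C_0M$. Insert this into \eqref{duh} and use Minkowski's inequality.
\end{proof}

\begin{theorem}\label{loc}
Assume \eqref{U} and let $\rho_0\in\J_1^s$.

\emph{\textbf{(a)}} Equation \eqref{eq} has a unique mild solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|\phi[\rho]\|_\infty dt=\infty$.

\emph{\textbf{(b)}} The flow preserves trace and positivity, and $\tn{\rho(t)}_1\le\tn{\rho_0}_1$.

\emph{\textbf{(c)}} Let $\rho,\tilde\rho$ be mild solutions on $[0,T]$ with potentials $\phi,\tilde\phi$, and with data of trace norm at most $M$. Then, with $X=X([0,T])$,
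\[
\sup_{t\le T}\tn{\rho(t)-\tilde\rho(t)}_1+\|\phi-\tilde\phi\|_X\le e^{C_M(1+T+\|\phi\|_X+\|\tilde\phi\|_X)}\tn{\rho_0-\tilde\rho_0}_1 .
\]
\end{theorem}
\begin{proof}
A mild solution satisfies $\rho(t)=\Phi^V_{t,0}\rho_0$ with $V=V_1+\phi[\rho]$. So (b) follows from Lemma \ref{prop}. Fix $\eps\in(0,1]$ such that $2K(1+7C_0M)\sqrt\eps\le1/2$.

\emph{Step 1: existence.} Let $\tn{\rho_0}_1\le M$ and $\mathcal F(\varphi)(t):=\phi[\Phi^{V_1+\varphi}_{t,0}\rho_0]$. By Proposition \ref{str} and \eqref{p2}, we can choose $\tau\in(0,t_0]$ with
\[
\tau\|V_1\|_\infty\le\frac\eps2,\qquad\int_0^\tau N(\Phi_t|\rho_0|)\,dt\le\eps,\qquad\|\mathcal F(0)\|_{X([0,\tau])}\le\frac\eps4 .
\]
Apply Lemma \ref{contr} to the positive and negative parts of $\rho_0$, and use \eqref{phiN}. Then $\mathcal F$ has Lipschitz constant $1/2$ on the ball of radius $\eps/2$ in $X([0,\tau])$, and it maps this ball into itself. Its fixed point gives a mild solution.

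\emph{Step 2: part (c).} Put $V=V_1+\phi$, $\tilde V=V_1+\tilde\phi$ and $\tilde\varrho(t)=\Phi^{\tilde V}_{t,0}|\tilde\rho_0|$. Applying \eqref{p2} on intervals of length at most $t_0$ gives $\int_0^TN(\tilde\varrho)dt\le C_M(1+T+\|\tilde\phi\|_X)$. Hence $[0,T]$ splits into at most $C_M(1+T+\|\phi\|_X+\|\tilde\phi\|_X)$ intervals $I=[s,s']$ of length at most $t_0$, on each of which
\[
\|V\|_{X(I)},\quad\|\tilde V\|_{X(I)},\quad\int_IN(\tilde\varrho)\,dt\ \le\ \frac{\eps}{1+2C_0M}.
\]
By \eqref{p2}, the two operators $\Phi^{\tilde V}_{s,0}(\tilde\rho_0)_\pm$ satisfy the hypotheses of Lemma \ref{contr}. Their difference is $\tilde\rho(s)$. From
\[
\rho(t)-\tilde\rho(t)=\Phi^V_{t,s}(\rho(s)-\tilde\rho(s))+(\Phi^V_{t,s}-\Phi^{\tilde V}_{t,s})\tilde\rho(s)
\]
we obtain, for $t\in I$,
\begin{align*}
\|\phi-\tilde\phi\|_{X(I)}&\le3KC_0\tn{\rho(s)-\tilde\rho(s)}_1+\tfrac12\|\phi-\tilde\phi\|_{X(I)},\\
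\tn{\rho(t)-\tilde\rho(t)}_1&\le\tn{\rho(s)-\tilde\rho(s)}_1+2M\|\phi-\tilde\phi\|_{X(I)} .
\end{align*}
Iterating over the intervals proves (c), and with it uniqueness.

\emph{Step 3: continuation.} If $T^*<\infty$ and $\phi\in X([0,T^*))$, then $\Phi^V_{t,0}\rho_0$ is continuous up to $t=T^*$. Step 1 then extends the solution, which is a contradiction.
\end{proof}

\section{A-priori estimates and global existence of the mean field QDS}\label{global}

The following lemma is the key to the critical case. If the linear flow keeps a fixed mass in a volume $r^d$ for a time of order $r^2$, then the initial state loses purity at a rate of order at least $r^{-2}$.

\begin{lemma}\label{conc}
Assume that there is position diffusion. For all $M,\delta,c>0$ there is $c'>0$ with the following property. If $\sigma\ge0$, $\Tr\sigma\le M$, $r>0$ and
\[
\big|\{t\in[0,t_0]:q_r(\Phi_t\sigma)>\delta\}\big|\ge cr^2,
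\]
then $\Dis(\sigma)\ge c'r^{-2}$.
\end{lemma}
\begin{proof}
Let $k\in\mathbb N$ and $A>0$, to be chosen later. We can pick successively $k$ times $t_i$ in the given set with mutual distances at least $cr^2/(2k)$. There are sets $E_i$ with $|E_i|\le r^d$ such that $P_i=\Phi^*_{t_i}(\one_{E_i})$ satisfies $\Tr(P_i\sigma)>\delta$. Put $\bar P=k^{-1}\sum_iP_i$ and $a=Ar$. By Lemma \ref{disp}, for $i\ne j$,
\begin{equation}\label{off}
\tn{P_iP_j}_2\le C_k,\qquad\|P_i^{1/2}\Pi_\xi P_j^{1/2}\|\le C_k/A,
\end{equation}
where $C_k$ depends on $k$ and $c$ but not on $r$, $A$ or $\xi$. We compare $\sigma$ with the decohered state
\[
\bar\sigma:=a\sqrt{2/\pi}\int_\R\Pi_\xi\,\sigma\,\Pi_\xi\,d\xi\ \ge0 .
\]
Since $W(\zeta)(v\cdot R)W(\zeta)^*=v\cdot R+v\cdot\Omega\zeta$, a Gaussian integral gives
\[
\widehat{\bar\sigma}(\zeta)=e^{-a^2(v\cdot\Omega\zeta)^2/2}\,\widehat\sigma(\zeta).
\]
In particular $\Tr\bar\sigma=\Tr\sigma$.

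\emph{Step 1: the decohered state does not concentrate.} The norm of $\Pi_\xi^{1/2}\bar P\Pi_\xi^{1/2}$ equals that of the block matrix $k^{-1}(P_i^{1/2}\Pi_\xi P_j^{1/2})_{i,j}$. By \eqref{off} it is at most $1/k+C_k/A$. As $\int\Pi_\xi d\xi=\sqrt\pi/a$, we get
\[
\Tr(\bar P\bar\sigma)\le a\sqrt{2/\pi}\,\Big(\frac1k+\frac{C_k}A\Big)\int\Tr(\Pi_\xi\sigma)\,d\xi\le\sqrt2M\Big(\frac1k+\frac{C_k}A\Big).
\]

\emph{Step 2: the difference is controlled by $\Dis$.} Let $\varsigma=|\sigma-\bar\sigma|$, so that $\Tr\varsigma\le2M$. From $1-e^{-y^2/2}\le|y|$ and \eqref{v} we get $\tn\varsigma_2\le Ar\Dis(\sigma)^{1/2}$. We apply the Cauchy-Schwarz inequality and separate the terms $i=j$ in $\bar P^2$. By \eqref{off},
\[
|\Tr(\bar P(\sigma-\bar\sigma))|^2\le(\Tr\bar P\varsigma)^2\le2M\Tr(\bar P^2\varsigma)\le2M\Big(\frac{2M}k+C_k\tn\varsigma_2\Big).
\]
Together the two steps give
\[
\delta\le\Tr(\bar P\sigma)\le\frac{\sqrt2M}k+\frac{2M}{\sqrt k}+\frac{\sqrt2MC_k}A+\big(2MC_kAr\Dis(\sigma)^{1/2}\big)^{1/2}.
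\]
Choose first $k$ and then $A$ so that the first three terms add up to at most $\delta/2$. The claim follows.
\end{proof}

This leads to a bound for the potential that depends on the data only through their trace norm.

\begin{proposition}\label{apriori}
Assume \eqref{U}, and suppose that there is position diffusion or that $16C_0[U_1]M\le1$. Then every mild solution on $[0,T]$ with $T\le t_0$ and $\tn{\rho_0}_1\le M$ satisfies $\|\phi[\rho]\|_{X([0,T])}\le C_M$.
\end{proposition}
\begin{proof}
Write $\phi=\phi[\rho]$ and $V=V_1+\phi$. By \eqref{phiN} and \eqref{p2},
\[
\|\phi\|_{X([0,T])}\le4[U_1]C_0M\big(1+2\|V_1\|_\infty+2\|\phi\|_{X([0,T])}\big)+M\|U_2\|_\infty .
\]
This settles the case $16C_0[U_1]M\le1$.

Now assume position diffusion. Put $\varrho(t)=\Phi^V_{t,0}|\rho_0|$ and $n=n[\varrho]$. Then $|n[\rho]|\le n$, and $\int_0^TN(\varrho)dt$ is finite by \eqref{p2}. By \eqref{phiN} it suffices to bound this integral. According to \eqref{layers},
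\[
|V|\le K_1+K\psi,\qquad\psi:=\sum_{r\in\mathbb D}r^{-2}\one_{E_r}*n,\qquad\|\psi\|_\infty\le N(\varrho),
\]
where $K_1=1+\|V_1\|_\infty+KM$. We claim that for every interval $I\subset[0,T]$,
\begin{equation}\label{claim}
\int_IN(\varrho)\,dt=3C_0M\ \text{ and }\ |I|\le\frac1{2K_1}\qquad\Longrightarrow\qquad\int_I\Dis(\varrho)\,dt\ge c_0 .
\end{equation}
Here and below the $c_i>0$ have the same dependence as $C_M$. Let $I$ satisfy the hypotheses of \eqref{claim}. Note that $\|V\|_{X(I)}\le C_M$.

\emph{Step 1: the interaction energy is not small.} We have
\[
\tn{[V,\varrho]}_1\le2\tn{V\varrho^{1/2}}_2\tn{\varrho^{1/2}}_2\le2\sqrt M\Big(\int V^2n\,dx\Big)^{1/2}.
\]
So Proposition \ref{str} and the first inequality in \eqref{p2} give
\[
3C_0M\le C_0M+2C_0\sqrt M\int_I\Big(\int V^2n\,dx\Big)^{1/2}dt .
\]
Since $\int\psi^2n\le N(\varrho)\int\psi n$, the Cauchy-Schwarz inequality in time yields
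\[
\sqrt M\le K_1\sqrt M\,|I|+K(3C_0M)^{1/2}\Big(\int_I\!\int\psi n\,dx\,dt\Big)^{1/2}.
\]
Hence $\int_I\!\int\psi n\,dx\,dt\ge c_1$.

\emph{Step 2: the density concentrates.} Let $A\in\mathbb D$, $\delta=MA^{-d}$ and
\[
\mathcal T_r=\{t\in I:q_r(\varrho(t))>\delta\}.
\]
The function $f=\one_{E_r}*n(t)$ satisfies $0\le f\le q_r(\varrho(t))$ and $\int f\le Mr^d$. If $t\in\mathcal T_r$, we use $\int fn\le M^2$. Otherwise $0\le f/\delta\le1$ and $\int f/\delta\le(Ar)^d$, so the bathtub principle gives $\int fn\le\delta q_{Ar}(\varrho(t))$. Summing over $r$ and integrating in time,
\[
c_1\le MA^{2-d}\int_IN(\varrho)\,dt+M^2\sum_{r\in\mathbb D}r^{-2}|\mathcal T_r| .
\]
As $d>2$, we can fix $A$ so that the first term is at most $c_1/2$. This also fixes $\delta$, and we obtain $\sum_rr^{-2}|\mathcal T_r|\ge c_2$.

\emph{Step 3: selection of one scale.} By Chebyshev's inequality and \eqref{p3},
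\[
\sum_{r\in\mathbb D}\big(r^{-2}|\mathcal T_r|\big)^{1/2}\le\delta^{-1}\sum_{r\in\mathbb D}r^{-1}\|q_r(\varrho)\|_{L^2(I)}\le C_M .
\]
Comparing with Step 2, we find $r\in\mathbb D$ with $|\mathcal T_r|\ge c_3r^2$.

\emph{Step 4: loss of purity.} Split $I$ into at most $C_M$ intervals $I'$ with $2M\|V\|_{X(I')}\le\delta/2$. One of them, say $[s_1,s_2]$, meets $\mathcal T_r$ in measure at least $2c_4r^2$. Let $s\in[s_1,s_1+c_4r^2]$. Then $|\mathcal T_r\cap[s,s_2]|\ge c_4r^2$, and for $t$ in this set \eqref{p1} gives
\[
q_r(\Phi_{t-s}\varrho(s))\ge q_r(\varrho(t))-\tn{\varrho(t)-\Phi_{t-s}\varrho(s)}_1>\delta/2 .
\]
By Lemma \ref{conc}, $\Dis(\varrho(s))\ge c_5r^{-2}$. Integration over $s$ proves \eqref{claim} with $c_0=c_4c_5$.

\emph{Step 5: counting.} Split $[0,T]$ into consecutive intervals on which the integral of $N(\varrho)$ equals $3C_0M$, and a last one on which it is no larger. At most $2K_1$ of them are longer than $1/(2K_1)$. By Lemma \ref{purity}, $\int_0^T\Dis(\varrho)dt\le CM^2$. So by \eqref{claim} there are at most $1+CM^2/c_0$ others.
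\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
Let $d\ge3$, and let $V_1\in L^\infty$ and $U$ be real. Assume one of the following:
\begin{itemize}
\item[\emph{(i)}] $U\in L^{d/2}+L^\infty$;
\item[\emph{(ii)}] $U\in L^{d/2}_w+L^\infty$, and $\beta_j\ne0$ for some $j$.
\end{itemize}
Then for every $\rho_0\in\J_1^s$ equation \eqref{eq} has a unique global mild solution. The solutions form a nonlinear semigroup on $\J_1^s$ which preserves trace and positivity. For data of trace norm at most $M$ and all $t\ge0$,
\[
\int_0^t\|\phi[\rho(s)]\|_\infty ds\le C_M(1+t),\qquad\tn{\rho(t)-\tilde\rho(t)}_1\le e^{C_M(1+t)}\tn{\rho_0-\tilde\rho_0}_1 .
\]
\end{theorem}
\begin{proof}
In case (i), truncating $U$ at a large height gives a decomposition \eqref{U} with $16C_0[U_1]M\le1$. So Proposition \ref{apriori} applies in both cases. Since the trace norm does not increase, we may use it on successive intervals of length $t_0$. This gives the first estimate for $t<T^*$. Theorem \ref{loc} yields $T^*=\infty$ and the remaining claims.
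\end{proof}

\begin{remark}
The Coulomb potential in $d=3$ satisfies (i). The solutions of \cite{AS} have continuous bounded potentials, so they coincide with ours. By Example \ref{qfp}, case (ii) covers every QFP equation in Lindblad form with nonzero friction.
\end{remark}

\section{Optimality of the assumptions}\label{sharp}

We first show that position diffusion cannot be dropped from (ii). As in \cite{AS}, let $\Lambda=\sqrt{1-\Delta+|x|^2}$, and let $\E$ be the \emph{energy space} of all $\sigma\in\J_1^s$ with $\|\sigma\|_\E:=\tn{\Lambda\sigma\Lambda}_1<\infty$. We write $\av f$ for the expectation in $\rho(t)$ of the symmetrically ordered operator $f(x,p)$.

\begin{lemma}\label{energy}
Assume \eqref{U} and $V_1=0$, and let $0\le\rho_0\in\E$ and $T<T^*$. Then $\phi=\phi[\rho]$ satisfies $|\nabla\phi|\in X([0,T])$, and $\rho\in C([0,T];\E)$. For each polynomial $f$ in $z=(x,p)$ of degree at most two, and almost every $t$,
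\begin{equation}\label{mom}
\frac d{dt}\av f=\big\langle(Bz+b)\cdot\nabla f+\tfrac12\tr(D\nabla^2f)\big\rangle-\av{\nabla\phi\cdot\nabla_pf}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau_z\sigma=W(\Omega z)\sigma W(\Omega z)^*$ be the phase space translation by $z\in\R^{2d}$. By \eqref{weyl}, $\Phi_t\tau_z=\tau_{e^{tB}z}\Phi_t$. Hence $\tau_{e^{tB}z}\rho(t)$ is a mild solution with datum $\tau_z\rho_0$. Its potential is $\phi(t,\cdot-z_1(t))$, where $z_1(t)$ is the position component of $e^{tB}z$. Since $\rho_0\in\E$, we have $\tn{\tau_z\rho_0-\rho_0}_1\le C|z|\,\|\rho_0\|_\E$. So Theorem \ref{loc}(c) gives
\[
\int_0^T\|\phi(t,\cdot-z_1(t))-\phi(t)\|_\infty dt=O(|z|).
\]
Passing to difference quotients and using Fatou's lemma, we get $\int_0^T\|z_1(t)\cdot\nabla\phi(t)\|_\infty dt<\infty$ for every $z$. The maps $z\mapsto z_1(t)$ have right inverses that are bounded on $[0,T]$. Thus $|\nabla\phi|\in X([0,T])$.

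An operator $0\le\sigma\in\J_1$ lies in $\E$ if and only if $\widehat\sigma\in C^2$, and then $\|\sigma\|_\E=\widehat\sigma(0)-\Delta\widehat\sigma(0)$. By \eqref{weyl}, $\Phi_t$ is therefore locally bounded on $\E$, and $\|\Phi_t\sigma\|_\E$ is continuous in $t$. By Gr\"umm's theorem $\Phi_t$ is a $C_0$-semigroup on $\E$, as in \cite[Section 4]{AS}. Moreover $\|\Lambda\phi\Lambda^{-1}\|\le C\|\phi\|_{W^{1,\infty}}$, so the iteration for \eqref{volt} converges in $C([0,T];\E)$.

Differentiating \eqref{weyl} at $\zeta=0$ gives \eqref{mom} for the linear flow. The last term in \eqref{mom} is the contribution $\Tr(\rho\,i[\phi,f])$ of the source term in \eqref{volt}.
\end{proof}

Let $M_*$ be the largest constant such that
\[
M_*\iint\frac{|\psi(x)|^2|\psi(y)|^2}{|x-y|^2}\,dx\,dy\le\|\psi\|_2^2\|\nabla\psi\|_2^2\qquad\text{for all }\psi\in H^1(\R^d).
\]
It is positive by Hardy's inequality. It is the ground state mass of the closed system, cf.\ \cite{MMRZ}.

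\begin{theorem}\label{blow}
Let $\beta_j=0$ for all $j$, $V_1=0$, and $U=\kappa|x|^{-2}$ with $\kappa=\pm1$.

\emph{\textbf{(a)}} If $0\le\rho_0\in\E$, and if $\kappa=1$ or $\Tr\rho_0<M_*$, then $T^*=\infty$.

\emph{\textbf{(b)}} If $\kappa=-1$, then for every $M>M_*$ there is $\psi\in C_0^\infty(\R^d)$ with $\|\psi\|_2^2=M$ such that the solution with $\rho_0=|\psi\rangle\langle\psi|$ has $T^*<\infty$.
\end{theorem}
\begin{proof}
Let $0\le\rho_0\in\E$. When all $\beta_j$ vanish, the drift is
\[
Bz+b=(p+2\mu x,\ -\nu x-Sx-2\mu p+b_2)
\]
with a real antisymmetric matrix $S$, and only the lower right block of $D$ can be nonzero. Let $J$ be the current density, defined by $\int g\cdot J=\av{g(x)\cdot p}$. Evaluating \eqref{weyl} and \eqref{volt} at $\zeta=(k,0)$ gives
\[
\partial_tn+\diverg(J+2\mu xn)=0 .
\]
By Hardy's inequality $\|\phi\|_\infty\le C\av{|p|^2}$, so $E^{sc}:=\frac12\int\phi n$ is finite. We claim that
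\begin{gather*}
\int n\nabla\phi=0,\qquad\int n\,Sx\cdot\nabla\phi=0,\qquad\int n\,x\cdot\nabla\phi=-2E^{sc},\\
\frac d{dt}E^{sc}=\int\nabla\phi\cdot(J+2\mu xn).
\end{gather*}
To see this, replace $U$ by its convolution $U_\eps$ with a radial Gaussian of width $\eps$. Symmetrize the double integrals, and use the continuity equation for the last identity. We have $|U_\eps|+|x||\nabla U_\eps|\le C|x|^{-2}$, and $U_\eps\to U$, $x\cdot\nabla U_\eps\to-2U$ for $x\ne0$. Also $\nabla U_\eps*n\to\nabla\phi$ almost everywhere, with the bound $\|\nabla\phi\|_\infty$. So the identities follow by dominated convergence.

By \eqref{mom}, the first moments solve a linear system that does not involve $\phi$. The quantities
\[
y_1=\av{|x|^2},\qquad y_2=\av{x\cdot p},\qquad y_3=\tfrac12\av{|p|^2}+E^{sc},\qquad y_4=\av{p\cdot Sx}
\]
satisfy
\begin{equation}\label{sys}
\begin{aligned}
y_1'&=2y_2+4\mu y_1,&\qquad y_3'&=-4\mu y_3-\nu y_2-y_4+O(1),\\
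y_2'&=2y_3-\nu y_1+O(1),&y_4'&=-\av{|Sx|^2}+O(1).
\end{aligned}
\end{equation}
On bounded time intervals the $O(1)$ terms are controlled by the mass and the initial first moments. Also $\av{|Sx|^2}\le Cy_1$.

\emph{Part (a).} By Gronwall's lemma, $y_3$ is bounded on bounded time intervals. If $\kappa=1$, then $\av{|p|^2}\le2y_3$. If $\kappa=-1$, the standard inequality $\|\nabla\sqrt n\|_2^2\le\av{|p|^2}$ gives $(1-\Tr\rho_0/M_*)\av{|p|^2}\le2y_3$. In both cases $\|\phi\|_\infty$ stays bounded, and Theorem \ref{loc}(a) applies.

\emph{Part (b).} Since $M>M_*$, there is a real $\psi_1\in C_0^\infty$ of mass $M$ for which $y_3<0$. Start from $\psi_\lambda=\lambda^{-d/2}\psi_1(\cdot/\lambda)$ and set
\[
Y(s)=(\lambda^{-2}y_1,\ y_2,\ \lambda^2y_3,\ y_4)(\lambda^2s).
\]
Then $Y(0)$ is independent of $\lambda$, with $Y_2(0)=0$ and $Y_3(0)<0$. By \eqref{sys},
\[
Y'=(2Y_2,2Y_3,0,0)+O\big(\lambda^2(1+|Y|)\big).
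\]
Fix $s_*$ with $Y_1(0)+2Y_3(0)s_*^2=-1$. If the solution existed up to time $\lambda^2s_*$ for arbitrarily small $\lambda$, then $Y_1(s_*)$ would tend to $-1$. This is impossible, because $Y_1\ge0$.
\end{proof}

Finally, no choice of the Lindblad operators allows a stronger radial singularity.

\begin{theorem}\label{nonex}
Let $U=\pm u(|x|)$ be locally integrable, where $u\ge0$ is nonincreasing and $\limsup_{r\to0}r^2u(r)=\infty$. Then there is a dense set of $\rho_0$ in the positive cone of $\J_1$ for which \eqref{eq} has no mild solution on any interval $[0,T]$, $T>0$.
\end{theorem}
\begin{proof}
Let $\sigma_\lambda$ be the projection onto the Gaussian $e^{-|x|^2/(2\lambda^2)}$. For $t\le\lambda^2\le1$, \eqref{weyl} gives
\[
\int|x|^2n[\Phi_t\sigma_\lambda]\,dx\le C(\lambda^2+t^2\lambda^{-2}+t)\le C\lambda^2 .
\]
So $\Phi_t\sigma_\lambda$ has mass at least $3/4$ in a ball $|x|\le C_1\lambda$. Choose $r_k\to0$ with $r_k^2u(r_k)\ge4^k$, and put $\lambda_k=r_k/(2C_1)$. For any $0\le\sigma\in\J_1$ and $\eps>0$ let
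\[
\rho_0=\sigma+\eps\sum_{k\ge1}2^{-k}\sigma_{\lambda_k}.
\]
Suppose that there is a mild solution on $[0,T]$, and let $V=V_1+\phi[\rho]$. By Lemma \ref{prop}, $\rho(t)\ge\eps2^{-k}\Phi^V_{t,0}\sigma_{\lambda_k}$. For large $k$ we have $\|V\|_{X([0,\lambda_k^2])}\le1/8$. By \eqref{p1}, $\rho(t)$ then has mass at least $\eps2^{-k-1}$ in the ball $|x|\le r_k/2$ for all $t\le\lambda_k^2$. Hence $|\phi[\rho(t)]|\ge\eps2^{-k-1}u(r_k)$ on this ball, and
\[
\|\phi[\rho]\|_{X([0,T])}\ge\eps2^{-k-1}\lambda_k^2u(r_k)\ge\frac{\eps2^k}{8C_1^2}\to\infty .
\]
This is a contradiction.
\end{proof}

\begin{remark}
If instead $r^2u(r)$ stays bounded as $r\to0$, then $U$ satisfies \eqref{U}. Thus, with position diffusion, the problem with $U=\pm|x|^{-\gamma}$, $0<\gamma<d$, is globally well-posed on $\J_1^s$ in the sense of Definition \ref{mild} \emph{if and only if} $\gamma\le2$. For the Poisson coupling this means $d\le4$. For $V_1=0$, Theorem \ref{main} holds for all $U\in L^{d/2}_w+L^\infty$ \emph{if and only if} there is position diffusion.

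Theorem \ref{nonex} does not exclude weaker kinds of solutions. We have also not treated large data of infinite energy for $U=+|x|^{-2}$ when all $\beta_j$ vanish.
\end{remark}

\appendix
\section{Appendix: Proof of Lemma \ref{disp}}

\emph{Step 1: the characteristics.} Define the $2d\times d$ matrix $a_t$ by $a_tk=e^{tB^T}(k,0)$. For $0\le s<t\le t_0$,
\begin{equation}\label{mat}
\Big(a_s,\ \frac{a_t-a_s}{t-s}\Big)=\begin{pmatrix}1&B_{11}^T\\0&B_{12}^T\end{pmatrix}+O(t_0).
\end{equation}
By \eqref{B12} the matrix on the right is invertible. So for small $t_0$ the linear map $(k,l)\mapsto a_tk+a_sl$ of $\R^{2d}$ has a determinant $\Delta$ with $|\Delta|\ge(t-s)^d/C$.

If there is position diffusion, write
\[
v=a_tk_0+a_sl_0=a_s(k_0+l_0)+(a_t-a_s)k_0,\qquad\varkappa:=v\cdot\Omega a_sl_0 .
\]
Define $k_*\ne0$ by $B_{12}^Tk_*=v_2$. From \eqref{mat} we get $k_0+l_0=O(1)$ and $(t-s)k_0=k_*+O(t_0)$. Hence $(t-s)l_0=-k_*+O(t_0)$, and by \eqref{B12}
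\[
(t-s)\varkappa=v_2\cdot k_*+O(t_0)=|k_*|^2+O(t_0).
\]
After decreasing $t_0$, we have $|\varkappa|^{-1}\le C(t-s)$.

\emph{Step 2: smooth functions.} Let $0\le f,g\in C_0^\infty(\R^d)$, $P=\Phi_t^*(f)$ and $Q=\Phi_s^*(g)$. By \eqref{weyl},
\[
P=\int f_t(k)W(a_tk)\,dk,\qquad Q=\int g_s(l)W(a_sl)\,dl,
\]
with Schwartz functions that satisfy $|f_t|\le(2\pi)^{-d}\|f\|_1$ and $|g_s|\le(2\pi)^{-d}\|g\|_1$. By \eqref{ccr} and the substitution $\zeta=a_tk+a_sl$, we have $PQ=\int F(\zeta)W(\zeta)d\zeta$. Here $F$ is a Schwartz function with $F(0)=|\Delta|^{-1}f_t(0)g_s(0)$. Hence $PQ\in\J_1$ and
\begin{equation}\label{A1}
|\Tr(PQ)|\le C(t-s)^{-d}\|f\|_1\|g\|_1 .
\end{equation}
For part (b) we use $\Pi_\xi=(2a\sqrt\pi)^{-1}\int e^{-y^2/(4a^2)-iy\xi}W(yv)\,dy$. Together with \eqref{ccr} and one Gaussian integration, this gives
\[
\Pi_\xi W(\zeta)\Pi_\xi=\frac{e^{-a^2(v\cdot\Omega\zeta)^2/2}}{\sqrt{8\pi}\,a}\int_\R e^{-y^2/(8a^2)-iy\xi}\,W(\zeta+yv)\,dy .
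\]
So $P\Pi_\xi Q\Pi_\xi$ is an integral of $W(a_tk+a_sl+yv)$ against a Schwartz function of $(k,l,y)$. It therefore again has the form $\int F(\zeta)W(\zeta)d\zeta$ with a Schwartz function $F$. The value $F(0)$ is $|\Delta|^{-1}$ times the integral over the line $(k,l)=-y(k_0,l_0)$, on which $v\cdot\Omega a_sl=-y\varkappa$. Consequently
\begin{equation}\label{A2}
|\Tr(P\Pi_\xi Q\Pi_\xi)|\le\frac{C\|f\|_1\|g\|_1}{a|\Delta|}\int_\R e^{-a^2\varkappa^2y^2/2}dy\le Ca^{-2}(t-s)^{1-d}\|f\|_1\|g\|_1 .
\end{equation}

\emph{Step 3: conclusion.} Let $\Pi$ stand for $1$ or $\Pi_\xi$, and let $Q'=\Pi Q\Pi\ge0$. If $e_\eps$ is the spectral projection of $P$ onto $(\eps,\infty)$, then
\[
\Tr(e_\eps P^{1/2}Q'P^{1/2}e_\eps)=\Tr\big((e_\eps P^{-1/2})(PQ')(P^{1/2}e_\eps)\big)=\Tr(e_\eps PQ').
\]
Letting $\eps\to0$ gives $\tn{P^{1/2}\Pi Q^{1/2}}_2^2=\Tr(PQ')$. So \eqref{A1} and \eqref{A2} are the claimed bounds for smooth $f$ and $g$. Moreover,
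\[
\tn{P^{1/2}\Pi Q^{1/2}}_2^2=\Tr(P^{1/2}\Pi Q\Pi P^{1/2})=\Tr(Q^{1/2}\Pi P\Pi Q^{1/2}).
\]
By Fatou's lemma, this quantity is weakly lower semicontinuous in $P\ge0$ and in $Q\ge0$ separately. Approximate first $\one_E$ and then $\one_{E'}$ in $L^1$ by test functions with values in $[0,1]$. The images under $\Phi_t^*$ and $\Phi_s^*$ converge weakly, and the lemma follows.\qed

\end{document}
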